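\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,centering]{geometry}
\usepackage{lmodern,mathrsfs,amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label={\upshape(\arabic*)},leftmargin=*}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem*{terminology}{Terminology}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathbf F}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\CC}{\mathcal C}
\newcommand{\sD}{\mathscr D}
\newcommand{\sE}{\mathscr E}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\kbar}{\overline{k}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rec}{rec}
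\DeclareMathOperator{\Frob}{Frob}

\title[Campana weak approximation near the log Fano bound]
{Campana weak approximation near the log Fano bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove weak approximation for Campana points on projective $n$-space
with hyperplane boundaries that come within one step of the log Fano
bound. Over number fields the boundary consists of cyclic norm forms,
for instance $2n-2$ hyperplanes conjugate in pairs. Over global function
fields the multiplicities are powers of the characteristic. For weak
Campana points with equal multiplicities over number fields, we obtain
the whole log Fano range.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

This paper asks how large the boundary of an orbifold projective space
can be while weak approximation still holds. Let $k$ be a global field,
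let $n\geq1$, and let
\[
 D=\sum_j\left(1-\frac1{m_j}\right)D_j,\qquad 2\leq m_j<\infty,
\]
where the $D_j$ are distinct prime divisors on $\PP^n_k$. Choose a
nonempty finite set $S$ of places, including all archimedean ones, and a
proper flat model of $\PP^n_k$ over $\OO_S$. For $v\notin S$, let
$\sD_{j,\lambda}$ be the closures of the irreducible components of
$D_j\times_kk_v$, and let $n_v$ denote intersection multiplicity at $v$.
As in \cite[Definitions~2.3--2.4]{NS} and \cite{Wei}, the local Campana
space is
\begin{equation}\label{eq:campana}
 \CC_v=\{x\in\PP^n(k_v): n_v(\sD_{j,\lambda},x)=0\text{ or }
 n_v(\sD_{j,\lambda},x)\geq m_j\text{ for all }j,\lambda\},
\end{equation}
the value $\infty$ being allowed. For $v\in S$ put $\CC_v=\PP^n(k_v)$.
An $S$-Campana point is a rational point off $\Supp D$ which lies in every
$\CC_v$. The pair satisfies \emph{Campana weak approximation} if such
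points are dense in $\prod_v\CC_v$.

Put
\[
 \delta=\deg\bigl(-(K_{\PP^n}+D)\bigr)=n+1-\deg D .
\]
A pair with normal crossings boundary is log Fano when $\delta>0$.
Campana's conjecture \cite[Conjecture~12.21]{Cam11} then predicts potential
density of Campana points, and one expects more.

\begin{question}
Does Campana weak approximation hold for every log Fano pair $(\PP^n_k,D)$?
\end{question}

The test case is a boundary made of $N$ geometric hyperplanes in general
position, with multiplicities $m_i$. For $N>n$ their equations satisfy
$r=N-n-1$ independent linear relations, and
\begin{equation}\label{eq:delta}
 \delta=\sum_{i=1}^N\frac1{m_i}-r .
\end{equation}
With multiplicity two, the log Fano range is $N\leq2n+1$.

Over number fields, Nakahara and Streeter settle the case $r\leq0$, and
the case $r=1$ with multiplicity two
\cite[Theorem~1.3 and Corollary~1.4]{NS}. Wei settles the projective line,
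and the case $r=2$ with multiplicity two
\cite[Theorems~1.1 and~1.2]{Wei}. Streeter \cite{Str} counts Campana points
for a single norm form, where $r=0$. For $r=1$ and $k=\QQ$ there are
results by the circle method \cite{VV,BY}, whose analytic input has
recently been improved \cite{CD,Dav}. The square-root limit of that method
is $\delta>r$. With multiplicity two, this limit is about $4n/3$
hyperplanes.

In the three theorems below, $r$ is arbitrary and $\delta$ need not grow
with it. Each holds for every $S$ and every model. The first concerns
hyperplanes permuted by the Galois group.

\begin{thm}\label{thm:norm}
Let $k$ be a number field. For $1\leq j\leq s$, let $L_j/k$ be a cyclic
extension of degree $d_j$, let $\varphi_j$ be a linear form in $n+1$
variables over $L_j$, and put $D_j=\{N_{L_j/k}(\varphi_j)=0\}$. Assume that
the $\sum_jd_j$ conjugates of the $\varphi_j$ are in general position, that
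$2\leq m_j\leq d_j$, and that
\begin{equation}\label{eq:norm-bound}
 \sum_{j=1}^s(d_j-1)\leq n-1 .
\end{equation}
Then $(\PP^n_k,D)$ satisfies Campana weak approximation.
\end{thm}

When $m_j=d_j$, the number $\delta$ is an integer and
\eqref{eq:norm-bound} reads $\delta\geq2$. So only the last log Fano value
$\delta=1$ is left out. For example, the theorem applies with multiplicity
two to any $2n-2$ hyperplanes in general position which are conjugate in
pairs. With multiplicity $m$ it allows $m\lfloor(n-1)/(m-1)\rfloor$
hyperplanes.

The second theorem concerns rational hyperplanes in positive
characteristic. The constant field can be any finite field.

\begin{thm}\label{thm:function}
Let $k$ be a global function field of characteristic $p$, and let
$E_1,\ldots,E_N\subset\PP^n_k$ be $k$-hyperplanes in general position. Let
$D=\sum_i(1-1/m_i)E_i$, where each $m_i$ is a power of $p$, and put
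$q=\max_im_i$. If $\delta\geq2/q$, then $(\PP^n_k,D)$ satisfies Campana weak
approximation.
\end{thm}

Here $q\delta$ is an integer, so again one log Fano value is left out.
This value cannot be included. Proposition~\ref{prop:failure} gives a
counterexample with $\delta=1/q$, so the Question has a negative answer
over function fields.

The third theorem concerns the condition of Abramovich and
V\'arilly-Alvarado \cite{AV}, called weak Campana in \cite[\S3.2]{PSTVA}.
For $k$-hyperplanes $E_i$ with closures $\sE_i$, it replaces
\eqref{eq:campana} by
\[
 \CC_v^{\mathrm w}=\Bigl\{x\in\PP^n(k_v):
 \sum_i\frac{n_v(\sE_i,x)}{m_i}\text{ is }0\text{ or at least }1\Bigr\}
 \qquad(v\notin S).
\]
As before, there is no condition at $v\in S$.

\begin{thm}\label{thm:weak}
Let $k$ be a number field, let $E_1,\ldots,E_N\subset\PP^n_k$ be any
distinct $k$-hyperplanes, and let $D=\sum_i(1-1/m_i)E_i$. Assume one of the
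following:
\begin{enumerate}
\item all the $m_i$ are equal, and $\delta>0$;
\item $\delta\geq\log(n+2)$.
\end{enumerate}
Then the weak $S$-Campana points off $\Supp D$ are dense in
$\prod_v\CC_v^{\mathrm w}$.
\end{thm}

Part (1) is the entire log Fano range.

These results do not answer the Question in full. For rational hyperplanes
over a number field, with the componentwise condition \eqref{eq:campana},
it remains open. That case does not follow from Theorem~\ref{thm:norm} by
base change. At certain inert primes our points meet all the conjugates of
a hyperplane transversally, so they cease to be Campana points over a field
which splits $D$.

We take from \cite{Wei} the plan of starting with an arbitrary rational
point $a$ and then repairing it at the finitely many places where it is not
Campana. There the repair takes place on a twisted Kummer cover, whose
arithmetic is out of reach near the log Fano bound once $r$ is large. We
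use a rational curve through $a$ instead, and find it by linear algebra.
For Theorem~\ref{thm:norm} it is a line on which conjugate hyperplanes cut
out a single point. Kai's extension \cite{Kai} of the Green--Tao--Ziegler
theorem then produces a point whose new boundary intersections all occur at
inert primes. This use of additive combinatorics and reciprocity is
modelled on \cite{BMS,HSW}. For Theorem~\ref{thm:function} the curve is an
inseparably parametrized line, found by linear algebra over the subfield of
$q$-th powers. The required determinant is shown to be nonzero by covering
$\ZZ$ exactly with arithmetic progressions. For Theorem~\ref{thm:weak} it
is a line or a conic, to which we apply Wei's theorem on $\PP^1$.
Section~\ref{sec:preliminaries} collects the tools, and each of
Sections~\ref{sec:norm}--\ref{sec:weak} proves one theorem.

\begin{terminology}
For a finite set $T\supseteq S$ of places, $\OO_T$ is the ring of
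$T$-integers. At a finite place $v$ we use the completion $k_v$, its
valuation ring $\OO_v$, residue field $\FF_v$ and normalized valuation
$\ord_v$, and a uniformizer $\varpi_v$. A vector in $\OO_v^M$ is
\emph{primitive} if some coordinate is a unit. Linear forms in $n+1$
variables are in \emph{general position} if every subfamily with at most
$n+1$ members is linearly independent. A statement holds for \emph{large}
$T$ if it holds for all finite $T$ containing some fixed finite set.
Throughout, $U=\PP^n\setminus\Supp D$.
\end{terminology}

\section{Preliminaries}\label{sec:preliminaries}

An intersection multiplicity is locally constant where it is finite, and it
tends to infinity near a point where it is infinite. Hence $\CC_v$ and
$\CC_v^{\mathrm w}$ are open in $\PP^n(k_v)$; compare
\cite[Lemma~2.1]{Wei}. Also, proper Zariski closed subsets are nowhere
dense in $\PP^n(k_v)$. Campana weak approximation therefore follows from
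this assertion:
\begin{equation}\label{eq:goal}
\parbox{0.84\textwidth}{\itshape For large $T$ and any nonempty open sets
$V_v\subset U(k_v)$, $v\in T$, there is a rational point lying in $V_v$ for
all $v\in T$ and in $\CC_v$ for all $v\notin T$.}
\end{equation}
The same holds for weak Campana points. In proving \eqref{eq:goal} we may
suppose that the model over $\OO_T$ is $\PP^n_{\OO_T}$, and that the given
equations define the closures of the boundary divisors. Intersection
multiplicities outside $T$ are then valuations of forms at primitive
vectors.

The following form of strong approximation is well known. We include a
proof that works over every global field.

\begin{lem}\label{lem:sieve}
Let $T_0\supseteq S$ be finite, and let $\sZ\subset\PP^M_{\OO_{T_0}}$, with
$M\geq1$, be a closed subset whose generic fibre $Z$ has codimension at
least two. For large $T$ and any nonempty open sets
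$V_v\subset\PP^M(k_v)$, $v\in T$, there is a point of $\PP^M(k)$ which lies
in every $V_v$ and reduces outside $\sZ$ at every $v\notin T$.
\end{lem}

\begin{proof}
Fix a rational point $b\notin Z$, and let $T$ contain $T_0$ and the places
where $b$ reduces into $\sZ$. The lines joining $b$ to $Z$ sweep out a
proper closed subset. Choose a rational point $b'\neq b$ outside this
subset and in every $V_v$. The line through $b$ and $b'$ misses $Z$, so its
closure meets $\sZ$ above only finitely many places $v\notin T$. Take a
rational point of the line close to $b$ at those places and close to $b'$
at the places of $T$.
\end{proof}

We quote two results. The first is Kai's theorem on linear patterns of
primes \cite[\S13]{Kai}. For $k=\QQ$ it comes from the work of Green, Tao
and Ziegler \cite{GT,GTZ}; see \cite[Proposition~1.2]{HSW}.

\begin{prop}[Kai]\label{prop:kai}
Let $k$ be a number field, let $T$ be a finite set of places including the
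archimedean ones, and let $e_1,\ldots,e_s\in\OO_T$ be distinct. Let
$W_v\subset k_v^2$ be a nonempty open set for each $v\in T$. Then there are
$(\lambda,\mu)\in\OO_T^2$ and a real number $\rho>0$ such that
\begin{enumerate}
\item $(\lambda,\mu)\in W_v$ for every finite $v\in T$;
\item $(\lambda,\mu)\in\rho W_v$ for every archimedean $v$;
\item each $\lambda-e_j\mu$ generates a nonzero prime ideal of $\OO_T$.
\end{enumerate}
\end{prop}

The second is \cite[Theorem~1.1]{Wei}. It is needed only in
Section~\ref{sec:weak}.

\begin{prop}[Wei]\label{prop:wei}
Let $k$ be a number field, and let $\Delta=\sum_P(1-1/m_P)P$ be an orbifold
divisor on $\PP^1_k$ with finite multiplicities and $\deg\Delta<2$. Then
$(\PP^1_k,\Delta)$ satisfies Campana weak approximation, for every $S$ and
every model.
\end{prop}

\section{Conjugate hyperplanes}\label{sec:norm}

\subsection{Linear spaces through a point}
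Keep the hypotheses of Theorem~\ref{thm:norm}. Let $\ell_i$, $i\in I_j$, be
the $d_j$ conjugates of $\varphi_j$, where the index sets $I_j$ are
disjoint. Put
\[
 E_i=\{\ell_i=0\},\qquad F_j=\bigcap_{i\in I_j}E_i,\qquad
 c=\sum_j(d_j-1)\leq n-1 .
\]
The linear space $F_j$ is defined over $k$ and has codimension $d_j$.

Choose a finite $T_0\supseteq S$ such that, for $v\notin T_0$, the model is
standard, every $L_j$ is unramified, the $\ell_i$ are integral with
reductions in general position, and $\#\FF_v>s$. The constructions below
then make sense over $\OO_{T_0}$ and over its residue fields.

For a point $a$ outside $\bigcup_jF_j$, let
\[
 P_a=\bigcap_j\langle F_j,a\rangle ,
\]
where the brackets denote linear span. Explicitly, $x\in P_a$ if and only if
\begin{equation}\label{eq:proportional}
 (\ell_i(x))_{i\in I_j}\ \text{ is a scalar multiple of }\
 (\ell_i(a))_{i\in I_j}\qquad(1\leq j\leq s).
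\end{equation}
These are $c$ linear conditions. Each $P_a\cap F_j$ is a hyperplane of
$P_a$ not containing $a$. Call $a$ \emph{regular} if $P_a$ has codimension
$c$ and these $s$ hyperplanes are distinct.

Regularity is an open condition, also over $\OO_{T_0}$. Indeed, it says
that the $c$ conditions \eqref{eq:proportional} are independent, and that
for $j\neq h$ the $c+2$ conditions defining $P_a\cap F_j\cap F_h$ are
independent. Each of these statements is the surjectivity of a map of
vector bundles on the complement of $\bigcup_jF_j$.

\begin{lem}\label{lem:regular}
Every $E_i$ contains a regular point over $\kbar$.
\end{lem}

\begin{proof}
As $d_j\geq2$, we can choose $i_j\in I_j$ different from $i$ for every $j$.
Let $F\subset E_i$ be the intersection of the $c$ hyperplanes other than
$E_{i_1},\ldots,E_{i_s}$. By general position, some $a\in F$ lies on none of
the $E_{i_j}$. For this $a$, condition \eqref{eq:proportional} gives
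$P_a=F$ and $P_a\cap F_j=F\cap E_{i_j}$. These hyperplanes of $F$ are
distinct, by general position and the inequality $c+2\leq n+1$.
\end{proof}

Let $\sZ\subset\PP^n_{\OO_{T_0}}$ consist of the points lying on at least
two of the $E_i$, together with the nonregular points lying on exactly one.
This set is closed. By Lemma~\ref{lem:regular}, its generic fibre has
codimension at least two.

\begin{lem}\label{lem:norm-repair}
Let $a\in U(k)$ and $v\notin T_0$. If the reduction $\bar a$ lies outside
$\sZ$, then $P_a(k_v)$ meets $\CC_v$.
\end{lem}

\begin{proof}
If $\bar a$ is off the boundary, then $a\in\CC_v$. Otherwise $\bar a$ is
regular and lies on exactly one $E_i$, say with $i\in I_j$. By regularity,
$P_a$ reduces to $P_{\bar a}$, and the hyperplanes $P_a\cap F_h$ have
distinct reductions. Since $\#\FF_v>s$, there is a point
$b\in(P_a\cap F_j)(k_v)$ whose reduction $\bar b$ lies on no $F_h$ with
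$h\neq j$.

For $h\neq j$, the vector $(\ell_i(\bar b))_{i\in I_h}$ is then a nonzero
multiple of $(\ell_i(\bar a))_{i\in I_h}$, which has no zero entry. So $b$
has intersection multiplicity $0$ with every local component of $D_h$. It
has multiplicity $\infty$ with every local component of $D_j$. Thus
$b\in\CC_v$.
\end{proof}

\begin{prop}\label{prop:line}
For large $T$ and any nonempty open sets $V_v\subset U(k_v)$, $v\in T$,
there is a $k$-line $\Lambda\subset\PP^n$ such that
\begin{enumerate}
\item $\Lambda(k_v)$ meets $V_v$ for $v\in T$, and meets $\CC_v\cap U(k_v)$
for $v\notin T$;
\item for each $j$, all the $E_i$ with $i\in I_j$ meet $\Lambda$ in the same
rational point $R_j$, and $R_1,\ldots,R_s$ are distinct.
\end{enumerate}
\end{prop}

\begin{proof}
Shrink the $V_v$ so that they consist of regular points.
Lemma~\ref{lem:sieve} gives a rational point $a$ which lies in every $V_v$
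and reduces outside $\sZ$ at every $v\notin T$. The set $\Sigma$ of places
$v\notin T$ with $a\notin\CC_v$ is finite.

By Lemma~\ref{lem:norm-repair} and weak approximation on $P_a$, there is
$b\in P_a(k)$ lying in $\CC_v$ for every $v\in\Sigma$. As $\dim P_a\geq1$,
we may take $b$ different from $a$ and outside the proper subspaces
$\langle P_a\cap F_j\cap F_h,a\rangle$ of $P_a$, for $j\neq h$.

Let $\Lambda$ be the line through $a$ and $b$. Since $a\in U$, condition
\eqref{eq:proportional} gives $P_a\cap E_i=P_a\cap F_j$ for $i\in I_j$, and
(2) follows. At each $v\notin T$, one of $a,b$ lies in the open set
$\CC_v$. As $\Lambda$ is not contained in the boundary, this gives (1).
\end{proof}

\subsection{Inert primes}
A point of $\Lambda$ which meets $R_j$ transversally at a split prime is not
a Campana point. At an inert prime, the same contact gives multiplicity
$d_j$. We arrange that only inert primes occur.

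\begin{proof}[Proof of Theorem~\ref{thm:norm}]
We verify \eqref{eq:goal}. Take $\Lambda$ from Proposition~\ref{prop:line}.
Choose a linear parametrization $X(\lambda,\mu)$ of $\Lambda$ over $k$ such
that $R_j$ has parameter $(e_j:1)$ with $e_j\in k$. Then
\begin{equation}\label{eq:restriction}
 \varphi_j(X(\lambda,\mu))=\gamma_j(\lambda-e_j\mu),\qquad
 \gamma_j\in L_j^\times .
\end{equation}
Choose a finite $T'\supseteq T$ such that, outside $T'$, the map $X$ takes
primitive vectors to primitive vectors, the $e_j$ are integral, and the
$\gamma_j$ and the differences $e_j-e_h$, $j\neq h$, are units.

Let $v\notin T'$, let $(\lambda,\mu)\in\OO_v^2$ be primitive, and put
$\nu_j=\ord_v(\lambda-e_j\mu)$. If $\nu_j=0$, then $X(\lambda,\mu)$ has
multiplicity zero with every local component of $D_j$. If $v$ is inert in
$L_j$, then $D_j$ is irreducible over $k_v$, and by \eqref{eq:restriction}
the multiplicity is $d_j\nu_j$. Since $d_j\geq m_j$, we conclude that
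\begin{equation}\label{eq:inert}
 [X(\lambda,\mu)]\in\CC_v\quad\text{if $v$ is inert in every $L_j$ for which }
 \nu_j>0 .
\end{equation}

For $v\in T'$, choose $(\lambda_v,\mu_v)\in k_v^2$ mapping into $V_v$ if
$v\in T$, and into $\CC_v\cap U(k_v)$ otherwise. Let
$\rec_{j,v}:k_v^\times\to\Gal(L_j/k)$ be the local reciprocity map, which
sends a uniformizer at an unramified place to the Frobenius element
$\Frob_{j,v}$. Put
\[
 \sigma_j=\prod_{v\in T'}\rec_{j,v}(\lambda_v-e_j\mu_v).
\]
By Chebotarev's theorem there are distinct places
$w_1,\ldots,w_s\notin T'$ such that $\Frob_{j,w_j}$ generates the cyclic
group $\Gal(L_j/k)$. Choose $c_j\geq1$ such that
$\sigma_j\Frob_{j,w_j}^{c_j}$ is also a generator, and set
\[
 (\lambda_{w_j},\mu_{w_j})=(e_j+\varpi_{w_j}^{c_j},1).
\]
At this pair, $\lambda-e_j\mu$ has valuation $c_j$ and the other
$\lambda-e_h\mu$ are units. Its image lies in $\CC_{w_j}$ by
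\eqref{eq:inert}.

Apply Proposition~\ref{prop:kai} to $T''=T'\cup\{w_1,\ldots,w_s\}$ and to
small neighbourhoods of the pairs $(\lambda_v,\mu_v)$. We obtain
$(\lambda,\mu)\in\OO_{T''}^2$ such that $x=[X(\lambda,\mu)]$ lies in $V_v$
for $v\in T$ and in $\CC_v$ for $v\in T''\setminus T$. Each
$\lambda-e_j\mu$ is a uniformizer at one place $v_j\notin T''$, and a unit
at the other places outside $T''$.

The maps $\rec_{j,v}$ are locally constant, and at archimedean places they
are trivial on positive real numbers. Artin reciprocity for
$\lambda-e_j\mu$ therefore reads
\[
 \sigma_j\cdot\Frob_{j,w_j}^{c_j}\cdot\Frob_{j,v_j}=1 .
\]
Hence $\Frob_{j,v_j}$ is a generator, that is, $v_j$ is inert in $L_j$.

Finally let $v\notin T''$. Rescaling $(\lambda,\mu)$ to be primitive at $v$
can only lower valuations. So $\nu_j>0$ forces $v=v_j$, and
\eqref{eq:inert} gives $x\in\CC_v$.
\end{proof}

\section{Function fields}\label{sec:function}

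\subsection{A Frobenius-linear system}
Keep the hypotheses of Theorem~\ref{thm:function}, and write
$E_i=\{\ell_i=0\}$. Adding hyperplanes only strengthens \eqref{eq:goal}. So
if $N\leq n$, we add general hyperplanes of multiplicity $q$ until $N=n+1$.
Then $r=N-n-1\geq0$, and $\delta\geq2/q$ still holds.

Order the hyperplanes so that $m_1\leq\cdots\leq m_N=q$. Each $m_i$ divides
the next, so the partial sums of $\sum_i1/m_i$ skip no integer. By
\eqref{eq:delta}, an initial segment $A$ of $\{1,\ldots,N\}$ splits into
consecutive blocks
\begin{equation}\label{eq:blocks}
 A=A_1\sqcup\cdots\sqcup A_r,\qquad \sum_{i\in A_h}\frac1{m_i}=1 .
\end{equation}
The remaining terms add up to $\delta>1/m_N$. Hence $N-1$ and $N$ lie
outside $A$.

Write the relations among the forms as $\sum_iB_i\ell_i=0$, with column
vectors $B_i\in k^r$. By general position, any $r$ of the $B_i$ are linearly
independent. For a ring $R$ of characteristic $p$ and a power $m$ of $p$,
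let $R^{(m)}$ be the subring of $m$-th powers. If $R$ is $k$ or $\OO_v$ and
$X\in R^{n+1}$, consider the $R^{(q)}$-linear map
\begin{equation}\label{eq:Phi}
 \Phi_X:\bigoplus_{i\in A}R^{(m_i)}\longrightarrow R^r,\qquad
 (y_i)\longmapsto\sum_{i\in A}B_i\ell_i(X)y_i .
\end{equation}
Here $v$ lies outside a finite set $T_0\supseteq S$, chosen as follows. Fix
$t\in k\setminus k^{(p)}$. For $v\notin T_0$ we require that the model be
standard, that the $\ell_i$ and $B_i$ be integral and keep their
independence properties modulo $v$, that $\#\FF_v>N$, and that $t$ be
integral with $dt$ nonvanishing at $v$.

The last condition says that $t-\tau$ is a uniformizer for some
$\tau\in\FF_v\subset\OO_v$. So for both choices of $R$, and for $m\mid q$,
the powers $t^{me}$ with $0\leq e<q/m$ form a basis of $R^{(m)}$ over
$R^{(q)}$. By \eqref{eq:blocks}, both sides of \eqref{eq:Phi} are free of
rank $rq$.

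\begin{lem}\label{lem:cover}
Let $v\notin T_0$ and $1\leq i_0\leq N$. There is $X\in\OO_v^{n+1}$ such that
$\ell_{i_0}(X)$ is not a unit and $\Phi_X$ is bijective.
\end{lem}

\begin{proof}
For each $h$ there are integers $0\leq e_i<m_i$, $i\in A_h$, such that the
progressions $e_i+m_i\ZZ$ partition $\ZZ$. To see this, choose them in
increasing order of $i$. Before step $i$, the uncovered integers form a
union of classes modulo $m_i$, which is nonempty by \eqref{eq:blocks}.
After the last step the covered classes have total density one. If
$i_0\in A$, translate the partition for its block so that $e_{i_0}>0$. For
$i\notin A$, put $e_i=1$ if $i=i_0$ and $e_i=0$ otherwise.

Exactly $r$ indices in $A$ have $e_i=0$. So $J=\{i:e_i>0\}$ has at most
$\#A-r+1\leq n$ elements. By general position and $\#\FF_v>N$, there is an
integral vector $X'$ with $\ell_i(X')=0$ for $i\in J$ and $\ell_i(X')$ a unit
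for $i\notin J$. There is also an integral vector $X''$ with
$\ell_i(X'')=\varpi_v^{e_i-1}$ for $i\in J$. Then $X=X'+\varpi_vX''$
satisfies $\ord_v\ell_i(X)=e_i$ for all $i$.

Now $\Phi_X$ sends a basis to the vectors
\[
 B_i\ell_i(X)\varpi_v^{m_ie}\qquad(i\in A,\ 0\leq e<q/m_i),
\]
of valuations $e_i+m_ie$. Each integer in $[0,q)$ occurs as such a
valuation exactly once in each block $A_h$. The leading coefficients of the
corresponding $r$ vectors are nonzero multiples of the reductions of $r$
different $B_i$, so they form a basis of $\FF_v^r$. Hence the displayed
vectors form an $\FF_v$-basis of $(\OO_v/\varpi_v^q)^r$. Nakayama's lemma
over $\OO_v^{(q)}$ shows that $\Phi_X$ is bijective.
\end{proof}

Bijectivity of $\Phi_X$ depends on $X$ modulo $\varpi_v^q$, and not just on
its reduction. To apply Lemma~\ref{lem:sieve}, we expand the coordinates
over the $q$-th powers, a device used by Poonen \cite{Poo}.

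\begin{prop}\label{prop:choice}
For large $T$ and any nonempty open sets $V_v\subset U(k_v)$, $v\in T$,
there is $X\in k^{n+1}$ with the following properties.
\begin{enumerate}
\item The point $[X]$ lies in every $V_v$, and $\Phi_X$ is bijective over $k$.
\item Let $v\notin T$, and rescale $X$ to be primitive at $v$. Then at most
one $\ell_i(X)$ is a nonunit. If one is, then $\Phi_X$ is bijective over
$\OO_v$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $z=(z_{he})$, with $0\leq h\leq n$ and $0\leq e<q$, be homogeneous
coordinates on $\PP^M$, where $M=q(n+1)-1$. Define $X(z)$ by
\[
 X_h(z)=\sum_{e=0}^{q-1}t^ez_{he}^q .
\]
At every place, $1,t,\ldots,t^{q-1}$ is a basis of $k_v$ over $k_v^{(q)}$. So
$z\mapsto X(z)$ induces a continuous surjection $\PP^M(k_v)\to\PP^n(k_v)$.

Put $G_i(z)=\ell_i(X(z))$. Over $\kbar$ each $G_i$ is the $q$-th power of a
linear form, and these linear forms are pairwise nonproportional. In the
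bases given by powers of $t$, the entries of the matrix of $\Phi_{X(z)}$ are
linear forms in the $z_{he}^q$. Its determinant is thus a homogeneous
polynomial $\Theta(z)$ over $\OO_{T_0}$; for $r=0$ we take $\Theta=1$. For
$v\notin T_0$ and integral $z$, the map $\Phi_{X(z)}$ is bijective over
$\OO_v$ exactly when $\Theta(z)$ is a unit.

We claim that $\Theta$ does not vanish identically on $\{G_i=0\}$.
Otherwise $G_i$ would divide a power of $\Theta$ in $k[z]$, and hence in
$\OO_v[z]$ for almost all $v$. Every vector of $\OO_v^{n+1}$ is $X(z)$ for
some integral $z$, so this contradicts Lemma~\ref{lem:cover}. As
$\{G_i=0\}$ is geometrically irreducible, the closed set
\[
 \sZ=\bigcup_{i\neq j}\{G_i=G_j=0\}\ \cup\ \bigcup_i\{G_i=\Theta=0\}
\]
has generic fibre of codimension at least two.

Apply Lemma~\ref{lem:sieve} to $\sZ$ and to the inverse images of the $V_v$,
with the zeros of $\Theta$ removed. Let $z$ be the resulting point, and put
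$X=X(z)$. Then (1) holds. If $v\notin T$ and $z$ is scaled to be primitive,
at most one $G_i(z)$ is a nonunit, and if one is, then $\Theta(z)$ is a
unit. In particular $X(z)$ is primitive. Multiplying $X$ by a unit
multiplies $\Phi_X$ by that unit, so (2) follows.
\end{proof}

\subsection{An inseparable parametrization}

\begin{proof}[Proof of Theorem~\ref{thm:function}]
We verify \eqref{eq:goal}. Take $X$ from Proposition~\ref{prop:choice}, and
put $a_i=\ell_i(X)\neq0$. For $i\notin A$, set $(\alpha_i,\beta_i)=(1,0)$ if
$i<N$, and $(\alpha_N,\beta_N)=(0,1)$. Since $\Phi_X$ is bijective, there are
unique $\alpha_i,\beta_i\in k$, for $i\in A$, such that
\begin{equation}\label{eq:alpha}
 \sum_{i=1}^NB_ia_i\alpha_i^{m_i}=0,\qquad
 \sum_{i=1}^NB_ia_i\beta_i^{m_i}=0 .
\end{equation}
They do not change when $X$ is rescaled. Since $\sum_iB_ia_i=0$,
injectivity of $\Phi_X$ gives $\alpha_i+\beta_i=1$ for all $i$. Put
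\[
 g_i=\alpha_i\lambda^{q/m_i}+\beta_i\mu^{q/m_i},\qquad\text{so that}\qquad
 g_i^{m_i}=\alpha_i^{m_i}\lambda^q+\beta_i^{m_i}\mu^q .
\]
By \eqref{eq:alpha}, there is a vector $\Psi(\lambda,\mu)$ of binary forms
with
\begin{equation}\label{eq:psi}
 \ell_i(\Psi(\lambda,\mu))=a_ig_i(\lambda,\mu)^{m_i}\qquad(1\leq i\leq N).
\end{equation}
The last two of these values are $a_{N-1}\lambda^q$ and $a_N\mu^q$. So
$\Psi$ defines a morphism $\psi:\PP^1\to\PP^n$, and $\psi(1:1)=[X]$.

We claim that $\psi(\PP^1(k_v))$ meets $\CC_v$ for every $v\notin T$. Rescale
$X$ to be primitive at $v$. If all the $a_i$ are units, use the point
$(1:1)$. Otherwise exactly one of them, say $a_j$, is a nonunit, and
$\Phi_X$ is bijective over $\OO_v$. Then all the $\alpha_i$ and $\beta_i$ lie
in $\OO_v$. As $\FF_v$ is perfect, the reduction of $g_j$ is a power of a
linear form. Choose a primitive pair $(\lambda,\mu)$ at which $g_j$ is a
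nonunit.

The vector $\Psi(\lambda,\mu)$ is integral by \eqref{eq:psi}. It is also
primitive. Indeed, if $j\leq N-2$, then one of $a_{N-1}\lambda^q$ and
$a_N\mu^q$ is a unit. If $j=N-1$, then $\lambda$ is a nonunit, so $a_N\mu^q$
is a unit. The case $j=N$ is symmetric. By \eqref{eq:psi}, the intersection
multiplicity with $E_i$ is a multiple of $m_i$ or infinite for $i\neq j$,
and it exceeds $m_j$ for $i=j$. This proves the claim.

Choose a finite $T'\supseteq T$ outside which the $a_i$ are units and the
$\alpha_i,\beta_i$ are integral. By weak approximation there is
$y\in\PP^1(k)$ with $\psi(y)\in V_v$ for $v\in T$, and $\psi(y)\in\CC_v$ for
$v\in T'\setminus T$. For $v\notin T'$, the map $\Psi$ takes primitive pairs
to primitive vectors, so \eqref{eq:psi} gives $\psi(y)\in\CC_v$.
\end{proof}

\subsection{Failure at the last log Fano value}

\begin{prop}\label{prop:failure}
Let $k=\FF(t)$, where $\FF$ is finite of characteristic two, and let $S$
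consist of the place at infinity. Let $D=\frac12([0]+[1]+[\infty])$ on
$\PP^1_{\OO_S}$, so that $\delta=1/q=1/2$. Then Campana weak approximation
fails.
\end{prop}

\begin{proof}
Suppose that $x\in k$ is an $S$-Campana point and not a square. Then $x$
defines a separable map $\PP^1\to\PP^1$ of some degree $d\geq1$. Consider a
geometric point above $0$, $1$ or $\infty$, with ramification index $e$. Its
different exponent is at least $e-1$, and at least $e$ when $e$ is even.
Away from $t=\infty$ we have $e\geq2$, so the exponent is at least $2e/3$.
At $t=\infty$ it is at least $2e/3-2/3$. These indices $e$ add up to $3d$,
and the Riemann--Hurwitz formula gives $2d-2\geq2d-2/3$, which is absurd.

So every $S$-Campana point is a square. The squares are not dense at the
place in $S$. On the other hand, every $\CC_v$ is nonempty, since it
contains $0$.
\end{proof}

\section{Weak Campana points}\label{sec:weak}

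Keep the hypotheses of Theorem~\ref{thm:weak}. Write $E_i=\{\ell_i=0\}$ and
$r=N-n-1$, so that \eqref{eq:delta} holds. We may assume $N\geq1$. The
\emph{weight} of a set of indices $I$ is $\sum_{i\in I}1/m_i$. Call $I$
\emph{heavy} if its weight is at least one.

\begin{lem}\label{lem:heavy}
Suppose that $r\geq1$ and $\delta\geq\log(n+2)$. Then there are $r$ disjoint
heavy sets whose union omits at least two indices.
\end{lem}

\begin{proof}
We remove heavy sets one at a time, and stop when we have $r$ of them.
First, as long as possible, remove sets consisting of $m$ indices of the
same multiplicity $m$. These have weight exactly one. Afterwards, for each
$m\geq2$, the remaining indices with $m_i\leq m$ have total weight less than
$m-1$.

Next, list the remaining indices by increasing multiplicity, and repeatedly
remove the shortest heavy initial segment. If the $h$-th segment ends with
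multiplicity $m$, then $h<m-1$. So this segment has weight less than
$1+1/(h+2)$.

Since $N/2\leq\deg D<n+1$, we have $r\leq n$. The total excess weight of the
removed sets is therefore less than
\[
 \sum_{h=1}^n\frac1{h+2}<\log(n+2)-\log2 .
\]
By \eqref{eq:delta}, after $h\leq r$ sets have been removed, the remaining
weight exceeds $r-h+\log2$. So the process reaches $r$ sets. What is left
then has weight greater than $1/2$, and hence contains at least two indices.
\end{proof}

For a morphism $f:\PP^1\to\PP^n$ whose image meets $U$, and a closed point
$P\in\PP^1$, put $w(P)=\sum_i\ord_P(f^*E_i)/m_i$.

\begin{prop}\label{prop:weak-curve}
For every $a\in U(k)$ there are a $k$-morphism $f:\PP^1\to\PP^n$ and an
orbifold divisor $\Delta=\sum_P(1-1/m_P)P$ of degree less than $2$ such that
\begin{enumerate}
\item $f(\PP^1(k))$ contains $a$ and a point of $\Supp D$;
\item $m_Pw(P)\geq1$ whenever $w(P)>0$, where $m_P=1$ for
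$P\notin\Supp\Delta$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix homogeneous coordinates for $a$. Given a partition of $\{1,\ldots,N\}$
into nonempty sets $I_1,\ldots,I_s$, define $P_a$ by
\eqref{eq:proportional}. It is a linear space through $a$ of dimension at
least $n-(N-s)=s-r-1$. On $P_a$, all the forms $\ell_i/\ell_i(a)$ with
$i\in I_j$ restrict to one linear form $u_j$, and $u_j(a)=1$. If $f$ maps
into $P_a$ and $I_j$ is heavy, then $w(P)\geq1$ at every zero $P$ of
$f^*u_j$.

Suppose first that there is a partition with $s\geq r+2$ in which at most
two parts are not heavy. Let $f$ parametrize a $k$-line in $P_a$ through
$a$. Put $m_P=\max_im_i$ at the zeros of the $u_j$ belonging to those
parts, and $m_P=1$ elsewhere. Then $\deg\Delta<2$, and (1) and (2) hold.

Such a partition exists if $r\leq0$, by taking $s=\min(N,2)$. For $r\geq1$
it exists under hypothesis (2) of Theorem~\ref{thm:weak}, by
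Lemma~\ref{lem:heavy}. If all the $m_i$ equal $m$, it exists when
$N\geq mr+2$. Since $\delta>0$ then means $N>mr$, there remains the case
\[
 m_1=\cdots=m_N=m,\qquad N=mr+1,\qquad r\geq1 .
\]
Form $r-1$ heavy parts of size $m$, leaving $m+1$ indices.

If $m=2$, make these three indices into three parts, so that $s=r+2$. Take a
line as before, and put $m_P=2$ at the zeros of the three corresponding
forms. Then $\deg\Delta\leq3/2$.

If $m\geq3$, divide them into parts $I_1,I_2,I_3,I_4$ of sizes $m-2,1,1,1$.
Now $s=r+3$, so $P_a$ contains a $k$-plane $\Pi$ through $a$. If
$u_1,u_2,u_3$ have a common zero $b\in\Pi(k)$, let $f$ parametrize the line
through $a$ and $b$. We have $w\geq1$ at $b$, because $I_1\cup I_2\cup I_3$
is heavy. Otherwise $u_1,u_2,u_3$ are coordinates on $\Pi$, and we let $f$
be the conic
\[
 (u_1:u_2:u_3)=(\lambda\mu:\lambda^2:\mu^2).
\]
It passes through $a$ at $(1:1)$. At each of the rational points
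$\lambda=0$ and $\mu=0$ we have $w\geq(m-2)/m+2/m=1$.

In either case, $0<w(P)<1$ can occur only at the zeros of $f^*u_4$, whose
total degree is at most two. Put $m_P=m$ at these points. Then
$\deg\Delta\leq2(1-1/m)<2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
We verify \eqref{eq:goal} with $\CC_v^{\mathrm w}$ in place of $\CC_v$.
Choose $a\in U(k)$ in every $V_v$, and take $f$ and $\Delta$ from
Proposition~\ref{prop:weak-curve}. Let $y_0,y_1\in\PP^1(k)$ satisfy
$f(y_0)=a$ and $f(y_1)\in\Supp D$. The point $f(y_1)$ has infinite
intersection multiplicity with some $\sE_i$, so it lies in
$\CC_v^{\mathrm w}$ for every $v$.

Choose a finite $T'\supseteq T$ with the following properties over
$\OO_{T'}$. The map $f$ extends to the standard models. The closures
$\overline P$ of the points with $w(P)>0$ are \'etale, pairwise disjoint and
disjoint from $y_0$. Finally, $f^*\sE_i=\sum_P\ord_P(f^*E_i)\overline P$ for
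every $i$.

Apply Proposition~\ref{prop:wei} with $T'$ in place of $S$, approximating
$y_0$ at $T$ and $y_1$ at $T'\setminus T$. The other local Campana spaces
are nonempty, as they contain $y_0$. We obtain a $T'$-Campana point $y$ of
$(\PP^1,\Delta)$ such that $x=f(y)$ lies in $V_v$ for $v\in T$ and in
$\CC_v^{\mathrm w}$ for $v\in T'\setminus T$.

Let $v\notin T'$. If $y$ meets none of the $\overline P$ at $v$, then all
the $n_v(\sE_i,x)$ vanish. Otherwise it meets exactly one, with
multiplicity $\nu\geq m_P$, and
\[
 \sum_i\frac{n_v(\sE_i,x)}{m_i}=\nu\,w(P)\geq1 .
\]
In both cases $x\in\CC_v^{\mathrm w}$.
\end{proof}

\end{document}
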